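\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rank}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[The optimal complexity of non-saddle sets]{Free quotients, homoclinic trajectories and the optimal complexity of non-saddle sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the complexity of the region of influence of an isolated non-saddle continuum in a locally compact ANR is at most the corank of the fundamental group. On every closed manifold of dimension at least two this is the only restriction: all lists of local complexities whose sum does not exceed the corank occur, and in the smooth case they occur for Morse--Smale gradient flows. We obtain the corresponding results for open manifolds and for a prescribed tamely collared continuum. We also prove that, on any manifold, non-saddleness survives a small perturbation if and only if \v Cech cohomology does, which answers a question of Barge.
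\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper is concerned with the restrictions that the topology of a phase space $M$ imposes on a flow having an isolated non-saddle continuum $K$. The class of such continua contains the connected attractors and repellers, and the connected isolated unstable attractors without external explosions. Near $K$, the set $M\setminus K$ splits into finitely many pieces, the $K$-ends, each of which is attracted or repelled by $K$. Far from $K$, homoclinic trajectories may join different ends. The resulting structure of the region of influence $\I(K)$ was described by Barge and Sanjurjo \cite{BS}. To measure it, Barge \cite{Bar} defined the \emph{local complexity} of a component of $\I(K)\setminus K$ as the number of $K$-ends in it minus one, and the \emph{complexity} $\mathfrak c$ as the sum of the local complexities.

The known bounds for $\mathfrak c$ are cohomological. Let $i:K\hookrightarrow M$ be the inclusion. Extending work of S\'anchez-Gabites \cite{SG} on unstable attractors, \cite[Theorem~3.7]{Bar} shows that $\mathfrak c$ is at most the rank of $\ker i^*$ in degree $1$ and, in a closed orientable $n$-manifold, at most the rank of $\im i^*$ in degree $n-1$. It is deduced there that $\mathfrak c\le1$ on tori and that $\mathfrak c\le g$ on the closed orientable surface of genus $g$, where all lists of local complexities with sum $g$ are realized \cite[Proposition~3.9 and Theorem~3.13]{Bar}. More recently, Barge, S\'anchez-Gabites and Sanjurjo \cite{BSS} found the homotopy type of $M/K$ when $M$ is a closed manifold and $\I(K)=M$, and showed that cup products in $\check H^*(M,K)$ then vanish.

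Our aim is to find the exact bound. Let $\nu(M,K)$ be the rank of the group of classes in $H^1(M)$ which vanish both on $K$ and on $M\setminus K$. We prove that in every connected, locally compact ANR
\[
\mathfrak c\ \le\ \nu(M,K)\ \le\ \corank\pi_1(M),
\]
where the corank is the largest rank of a free quotient. Our main result, Theorem~\ref{main}, says that there are no other restrictions. \emph{On a closed connected topological manifold $M$ of dimension at least two, $k_1,\dots,k_m$ are the local complexities of some isolated non-saddle continuum if and only if}
\[
k_1+\dots+k_m\le\corank\pi_1(M).
\]
The same holds on open manifolds with a compactly supported version of the corank. The answer is not determined by the cohomology ring, and it can be $1$ on $3$-manifolds with arbitrarily large first Betti number. The bound $\nu(M,K)$ is optimal too, for each individual pair $(M,K)$ with $M$ such a manifold, except possibly for non-smooth flows in dimension four.

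The relation between free quotients and non-separating systems of hypersurfaces, on which we rely, is classical; see Jaco \cite{Jac}, Cornea \cite{Cor} and the recent account \cite{MM}. The idea of obtaining homoclinic trajectories by flowing across a hypersurface is taken from \cite{SG}, and our constructions extend those made on surfaces in \cite{Bar}.

We also consider perturbations. For smooth families of flows, Giraldo and Sanjurjo \cite{GS} proved that the persistence of non-saddleness implies the persistence of shape. The converse was obtained on surfaces \cite{Bar2} and on orientable manifolds with trivial first cohomology \cite{BS,Bar}. In general, \cite[Theorem~4.5]{Bar} requires that certain inclusions induce isomorphisms, and the question whether abstractly isomorphic cohomology suffices is left open there. We show that it does, for continuous families on arbitrary manifolds, and that a single Betti number decides. Other results on robustness and bifurcations can be found in \cite{BSS}.

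We now fix our conventions and state the results that we quote.

\textbf{Spaces and cohomology.} Manifolds are topological and have no boundary unless we say otherwise. Smooth means $C^\infty$, and ANR's are metric. The coefficient group $G$ is $\Z$ or $\Z_2$, and the rank over $\Z_2$ is the dimension. Singular and \v Cech cohomology are written $H^*$ and $\check H^*$; they agree on ANR's. We use Alexander duality in the form $\check H^q(L;\Z_2)\cong H_{n-q}(U,U\setminus L;\Z_2)$, for $L$ compact in an $n$-manifold $U$ \cite{Span}.

\textbf{Corank and cut number.} Let $B_r$ be a wedge of $r$ circles and $M$ a connected, locally compact ANR. We write $\cut(M)$ for the supremum of the $r$ for which there is a map $M\to B_r$ that is surjective on fundamental groups and sends the complement of a compact set to the base point. Clearly $\cut(M)\le\corank\pi_1(M)$. \emph{Equality holds if $M$ is compact}, because $M$ has the homotopy type of a CW-complex and $B_r$ is aspherical.

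\textbf{Topological manifolds.} Besides the existence of collars of boundaries \cite{Bro}, we need three facts. In the smooth category only the elementary smooth version of the first one is used.
\begin{enumerate}
\item[(T1)] \emph{Transversality} \cite[Theorem~10.8]{FNOP}. Let $f$ map an $n$-manifold to a graph, and let $p$ be an interior point of an edge having a neighborhood with compact preimage. After a homotopy supported in that preimage, $f^{-1}(p)$ is a closed $(n-1)$-manifold with a product neighborhood on which $f$ is the projection onto an interval about $p$.
\item[(T2)] \emph{The stable homeomorphism theorem} \cite{Kir,Q3}, in the following form \cite{BG}. Every orientation-preserving germ of homeomorphism of $(\R^n,0)$ is the germ of a homeomorphism supported in an arbitrarily small ball about $0$.
\item[(T3)] \emph{Manifold factors.} Let $X$ be compact and $X\times\R$ an $n$-manifold. If $n\le3$, then $X$ is a manifold \cite{Wil}. If $n\ge5$, there is a cell-like map $q:Y\to X$ from a closed $(n-1)$-manifold \cite{Q1,Q3}, and $q\times\mathrm{id}_\R$ can be approximated by homeomorphisms in the fine topology \cite{Sie}.
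\end{enumerate}

\textbf{Isolating blocks.} We abbreviate $\varphi(x,t)$ to $xt$. For a compact set $N$, let $N^+$ and $N^-$ be the sets of points whose positive, respectively negative, semitrajectory stays in $N$, and put $\Inv N=N^+\cap N^-$. If $\Inv N\subset\mathring N$, then $N$ is an isolating neighborhood and $\Inv N$ is isolated. Such an $N$ is an \emph{isolating block} if $\partial N$ is the union of compact entrance and exit sets $N^i$, $N^o$ with the following properties. For small negative times, points of $N^i$ lie outside $N$ and the other points of $\partial N$ lie in $\mathring N$. The same holds for $N^o$ and small positive times. The entrance and exit times are continuous on $N\setminus N^-$ and $N\setminus N^+$ respectively. For a smooth flow there are blocks with smooth boundary, transverse to the flow off $N^i\cap N^o$ \cite{CE}.

Section~\ref{sec:ends} describes the ends of a non-saddle continuum in topological terms. Section~\ref{sec:bound} contains the upper bounds (Theorem~\ref{bound}). In Section~\ref{sec:real} we prove that they are attained, for a given continuum (Theorem~\ref{pair}), on a given manifold (Theorem~\ref{main}) and by Morse--Smale flows (Theorem~\ref{MS}). Section~\ref{sec:rob} is devoted to robustness (Theorem~\ref{robust}). Results of \cite{Bar} are numbered as in the arXiv version.

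\section{The ends of an isolated non-saddle set}\label{sec:ends}

Throughout this section $M$ is a connected, locally compact ANR, and continua in $M$ are non-empty proper subsets.

\begin{definition}
A \emph{collar} of a continuum $K\subset M$ is an open embedding $c:X\times(0,\infty)\to M\setminus K$, with $X$ compact, such that the sets
\[
N_t=K\cup c(X\times[t,\infty)),\qquad t>0,
\]
are compact neighborhoods of $K$.
\end{definition}

The set $U=K\cup\im c$ is then open and connected. The $N_t$ form a neighborhood basis of $K$, and each is a strong deformation retract of $U$ and of the preceding ones. Hence they are path-connected and have the shape of $K$, and restriction gives $H^*(U;G)\cong\check H^*(K;G)$.

Being compact and locally connected, $X$ has finitely many components $X_1,\dots,X_e$. We call the sets $E_j=c(X_j\times(0,\infty))$ the \emph{ends} of $K$. The ends of two collars correspond bijectively by inclusion of their tails, and we identify them accordingly. Each component of $M\setminus K$ accumulates on $K$ and so contains an end. Let $b$ be the number of these components, and put
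\[
\mathcal Z(M,K;G)=\ker\bigl(H^1(M;G)\to\check H^1(K;G)\oplus H^1(M\setminus K;G)\bigr).
\]

\begin{lemma}\label{MV}
If $K$ has a collar, then $\mathcal Z(M,K;G)\cong G^{e-b}$.
\end{lemma}

\begin{proof}
By the Mayer--Vietoris sequence of the open cover $\{U,M\setminus K\}$, this group is the cokernel of $H^0(U)\oplus H^0(M\setminus K)\to H^0(U\setminus K)$. That is the group of $G$-valued functions on the set of ends, modulo those which are constant on the ends of each component of $M\setminus K$.
\end{proof}

We write $\nu(M,K)=e-b$ for this rank. It depends only on the pair $(M,K)$.

A compact invariant set $K$ is \emph{non-saddle} if every neighborhood $V$ of $K$ contains a neighborhood each of whose points has a semitrajectory in $V$. An isolated non-saddle continuum has blocks with $N=N^+\cup N^-$, and these are precisely its connected blocks \cite[Proposition~3]{BS}. They satisfy $N^i\cap N^o=\emptyset$. The next lemma is essentially in \cite{GMRS,BS}. We prove it because we shall need it when $\Inv N$ is not known in advance to be connected.

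\begin{lemma}\label{block}
Let $N$ be a connected isolating block with $N^i\cap N^o=\emptyset$, and let $K=\Inv N$. Then $K$ is non-empty and non-saddle if and only if $N=N^+\cup N^-$. In this case $K$ is a continuum with the shape of $N$, and
\[
c(x,t)=x\,(\sigma(x)t),\qquad x\in\partial N,\ t>0,
\]
is a collar of $K$, where $\sigma=1$ on $N^i$ and $\sigma=-1$ on $N^o$.
\end{lemma}

\begin{proof}
Suppose that $N=N^+\cup N^-$. Points of $N^i$ belong to $N^+$ and never return to $\partial N$ in positive time, and symmetrically for $N^o$. By the continuity of the entrance and exit times, $c$ is a homeomorphism onto $\mathring N\setminus K$. The sets $N_t=N^+t\cup N^-(-t)$ are compact neighborhoods of $K$ and strong deformation retracts of $N$. So their intersection $K$ is a continuum with the shape of $N$. Each point of $N_t$ has a semitrajectory in $N_t$, so $K$ is non-saddle.

Conversely, let $K$ be non-empty and non-saddle. The set $Q=N\setminus(N^+\cup N^-)$ is open in $N$, and $\overline Q\cap K=\emptyset$. Suppose that $x_k\in Q$ converge to $x\in N^+$, and fix $t>0$. The segment $x[0,t]$ misses the compact set $N^o$. For large $k$ so does $x_k[0,t]$, which therefore stays in $N$, and hence in $Q$. Thus $xt\in\overline Q$ for all $t>0$, and $\omega(x)\subset\overline Q\cap K$, a contradiction. The case $x\in N^-$ is symmetric. So $Q$ is a proper open and closed subset of $N$, and it is empty.
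\end{proof}

The ends of this \emph{dynamical collar} are the $K$-ends of \cite{Bar}. The \emph{region of influence} $\I(K)$ is the set of points whose positive or negative limit set is non-empty and contained in $K$. It equals $U\R$, so it is open and connected, and $\I(K)\setminus K$ is the union of the open connected sets $E_j\R$. Consequently, two ends lie in the same component of $\I(K)\setminus K$ if and only if they are joined by a chain of ends in which any two consecutive ones meet a common trajectory. We call the resulting partition of the ends the \emph{partition of the flow}. A class with $k+1$ elements corresponds to a component of local complexity $k$. If there are $m$ classes, then $\mathfrak c=e-m$.

\section{Dynamical complexity and free quotients of the fundamental group}\label{sec:bound}

The following result strengthens both parts of \cite[Theorem~3.7]{Bar}.

\begin{theorem}\label{bound}
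Let $K$ be an isolated non-saddle continuum of a flow on a connected, locally compact ANR $M$. Then
\[
\mathfrak c=\nu(\I(K),K)\le\nu(M,K)\le\cut(M)\le\corank\pi_1(M).
\]
More precisely, the following hold with $\nu=\nu(M,K)$.
\begin{enumerate}
\item[(i)] There are maps $f:M\to B_\nu$ and $s:B_\nu\to M$ with $f\circ s\simeq\mathrm{id}$ such that $f$ takes the value of the base point near $K$ and outside a compact set.
\item[(ii)] $f^*$ maps $H^1(B_\nu;G)$ isomorphically onto $\mathcal Z(M,K;G)$. So this group is a direct summand of $H^1(M;G)$, with a basis $\alpha_1,\dots,\alpha_\nu$ whose cup products all vanish.
\item[(iii)] If $M$ is a closed $G$-oriented $n$-manifold, there are $\beta_1,\dots,\beta_\nu\in H^{n-1}(M;G)$ with $\langle\alpha_j\smile\beta_l,[M]\rangle=\delta_{jl}$ such that the $i^*\beta_l$ are a basis of a free direct summand of $\check H^{n-1}(K;G)$.
\end{enumerate}
\end{theorem}

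\begin{proof}
Lemma~\ref{MV}, applied in $\I(K)$, gives $\nu(\I(K),K)=e-m=\mathfrak c$. Ends in the same component of $\I(K)\setminus K$ lie in the same component of $M\setminus K$. Hence $m\ge b$ and $\mathfrak c\le\nu$. The inequality $\nu\le\cut(M)$ will follow from (i).

Mark one end in each component of $M\setminus K$, and let $E_1,\dots,E_\nu$ be the unmarked ends. For $x\in X_j$ with $j\le\nu$, let $f(c(x,t))$ run once around the $j$-th circle as $t$ goes from $1$ to $2$, independently of $x$. Send all other points to the base point. This defines a continuous map $f$.

Fix $x_0\in K$ and $j\le\nu$. Let $C$ be the component of $M\setminus K$ containing $E_j$. Choose $x\in X_j$, and choose $x'$ in the component of $X$ corresponding to the marked end of $C$. The set $C\setminus\mathring N_1$ is a retract of $C$, so it is path-connected. Form a loop $s_j$ at $x_0$ from five paths:
\begin{enumerate}
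\item a path in $N_2$ from $x_0$ to $c(x',2)$;
\item the collar segment from $c(x',2)$ to $c(x',1)$;
\item a path in $C\setminus\mathring N_1$ from $c(x',1)$ to $c(x,1)$;
\item the collar segment from $c(x,1)$ to $c(x,2)$;
\item a path in $N_2$ from $c(x,2)$ to $x_0$.
\end{enumerate}
The map $f$ sends the fourth path once around the $j$-th circle and is constant on the others. The loops $s_j$ define $s$, and (i) follows.

The map $f$ is constant on $K$. It is null-homotopic on $M\setminus K$, because this set deformation retracts onto $M\setminus\mathring N_1$. So $\im f^*\subset\mathcal Z(M,K;G)$ in degree one. Since $s^*f^*=\mathrm{id}$, the image is a direct summand of $H^1(M;G)$ of rank $\nu$, and therefore also a direct summand of $\mathcal Z(M,K;G)\cong G^\nu$. Thus the two groups coincide. Let $\alpha_j$ be the image of the $j$-th standard generator. The products vanish because $H^2(B_\nu;G)=0$, and (ii) is proved.

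For (iii), Poincar\'e duality gives classes $\beta_l$ with $\langle\alpha\smile\beta_l,[M]\rangle=\langle\alpha,[s_l]\rangle$ for all $\alpha\in H^1(M;G)$. Each $\alpha_j$ vanishes on $M\setminus K$, so it lifts to a class
\[
\tilde\alpha_j\in H^1(M,M\setminus K;G)\cong H^1(U,U\setminus K;G).
\]
Let $\mu\in H_n(U,U\setminus K;G)$ be the class determined by $[M]$. The homomorphism $\gamma\mapsto\langle\tilde\alpha_j\smile\gamma,\mu\rangle$, defined on $H^{n-1}(U;G)\cong\check H^{n-1}(K;G)$, sends $i^*\beta_l$ to $\delta_{jl}$. These $\nu$ homomorphisms provide the splitting.
\end{proof}

\begin{example}
In a closed orientable surface of genus $2h$, let $K$ be a subsurface of genus $h$ bounded by one circle. Both $\ker i^*$ and $\im i^*$ have rank $2h$ in degree one, so \cite[Theorem~3.7]{Bar} gives $\mathfrak c\le2h$. Here $\nu(M,K)=0$.
\end{example}

\section{Flows with prescribed local complexities}\label{sec:real}

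Let $M$ be a connected $n$-manifold with $n\ge2$. A continuum in $M$ is \emph{tamely collared} if it has a collar in which $X$ is a closed $(n-1)$-manifold. It is \emph{smoothly collared} if, in addition, $M$ and $X$ are smooth and $c$ is a smooth embedding.

\begin{lemma}\label{tame}
An isolated non-saddle continuum in $M$ is tamely collared if $n\ne4$. It is smoothly collared, for every $n$, if the flow is smooth.
\end{lemma}

\begin{proof}
For a smooth flow, use the dynamical collar of a connected smooth block. In general, let $c$ be any dynamical collar. If $n\le3$, then $X$ is a manifold by (T3). If $n\ge5$, then (T3) gives a closed manifold $Y$ and a homeomorphism $g:Y\times(0,\infty)\to X\times(0,\infty)$ such that the second coordinate of $g(y,t)$ lies in $(t/2,2t)$. The set $K\cup cg(Y\times[t,\infty))$ is closed in $N_{t/2}$ and contains $N_{2t}$. So $c\circ g$ is a collar.
\end{proof}

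Let $V$ be an $n$-manifold with compact boundary. A \emph{tube} joining two components $A$, $A'$ of $\partial V$ is an open embedding $\tau:\R^{n-1}\times[0,1]\to V$ that sends $\R^{n-1}\times\{0\}$ into $A$ and $\R^{n-1}\times\{1\}$ into $A'$.

\begin{lemma}\label{tubes}
Let $T$ be a forest whose vertices are the components of $\partial V$, such that adjacent vertices lie in the same component of $V$. Then the edges of $T$ are realized by disjoint, relatively compact tubes. If $V$ is smooth, the tubes can be taken smooth and, near $\partial V$, products with respect to a given smooth collar.
\end{lemma}

\begin{proof}
We may assume that $V$ is connected. Suppose first that $V$ is smooth, which is no restriction for $n=2$. It is enough to find disjoint smooth arcs that follow collar lines near their endpoints, and to take thin tubular neighborhoods. For $n\ge3$ the arcs exist by general position. For $n=2$ we choose them one at a time. Cutting a connected surface along an arc between different boundary circles merges these circles and leaves the surface connected. Since $T$ is a forest, the next edge again joins different circles.

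Now let $V$ be topological and $n\ge3$. For each edge and each of its two vertices $A$, a collar of $\partial V$ provides an open embedding $u:\R^{n-1}\times[0,2)\to V$ with $u(\R^{n-1}\times\{0\})\subset A$. We choose these with disjoint images, and call $u(\{0\}\times[0,1])$ the core and $u(0,1)$ the tip of $u$. Fix a chart $\Omega\cong\R^n$ in the interior of $V$. After applying a homeomorphism compactly supported in the interior, all tips lie in $\Omega$. By (T2), after applying further homeomorphisms supported near the tips, each $u$ is affine near $(0,1)$.

A closed set of dimension one does not separate $\Omega$. So the two tips belonging to each edge can be joined by a smooth arc in $\Omega$ which begins and ends by prolonging the two cores linearly, and which otherwise misses all the cores and the other arcs. A tubular neighborhood of the arc can be parametrized so as to continue both affine maps, after composing one of the two embeddings with a reflection of $\R^{n-1}$ if necessary. Concatenation gives a map from a neighborhood of $\{0\}\times[0,1]$ in $\R^{n-1}\times[0,1]$ to $V$ which is injective on this segment and a local homeomorphism along it. Its restriction to a thin cylinder is a tube, and sufficiently thin tubes are disjoint and relatively compact.
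\end{proof}

The next lemma is a variant of a classical construction of Beck \cite{Beck}.

\begin{lemma}\label{slow}
Let $O$ be a relatively compact, proper open subset of a metric space $M$, and let $\psi$ be a local flow on $O$. There is a flow on $M$ which is stationary outside $O$ and has the same oriented trajectories as $\psi$ in $O$. It can be taken smooth if $M$ is a smooth manifold and $\psi$ is generated by a smooth vector field.
\end{lemma}

\begin{proof}
Let $d(x)$ be the distance from $x$ to $M\setminus O$. A partition of unity gives a continuous $\theta:O\to(0,\infty)$ such that $\psi(x,t)$ is defined and lies within $d(x)/2$ of $x$ for $|t|\le\theta(x)$. If $y$ is within $d(x)/2$ of $x$, then $d(x)\ge2d(y)/3$. Since the sets $\{d\ge\varepsilon\}$ are compact, there is a continuous $\rho:O\to(0,\infty)$ with $\rho(y)\le\theta(x)$ for all such pairs.

Reparametrize $\psi$ by the new time $t'=\int_0^t\rho(\psi(x,u))^{-1}\,du$. We have $|t'|\ge1$ at $t=\pm\theta(x)$. So the new local flow is defined at every $x$ for $|t'|\le1$, and during that time it moves $x$ by at most $d(x)/2$. It is therefore complete, and its extension by the identity is continuous.

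If $\psi$ is generated by a smooth field $Z$, take a compactly supported smooth partition of unity $(\chi_k)$ on $O$. The field $\sum\varepsilon_k\chi_kZ$ extends smoothly by zero if the $\varepsilon_k>0$ decrease fast enough, and we take its flow.
\end{proof}

We can now find all the partitions that are possible for a given continuum.

\begin{theorem}\label{pair}
Let $K$ be a tamely collared continuum in a connected $n$-manifold $M$, $n\ge2$. A partition of the ends of $K$ is the partition of some flow having $K$ as an isolated non-saddle set if and only if each of its classes lies in a single component of $M\setminus K$. If $K$ is smoothly collared, the flow can be taken smooth.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Suppose that it holds. In each class put $\sigma=1$ on one end and $\sigma=-1$ on the others, and join each of the latter to the former by an edge. This gives a forest. The manifold $V=M\setminus\mathring N_1$ has boundary $c(X\times\{1\})$ and is a deformation retract of $M\setminus K$. So Lemma~\ref{tubes} provides a tube $\tau$ in $V$ for each edge, which we direct towards the end with $\sigma=1$.

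If $\tau(y,0)=c(x,1)$ and $\tau(y,1)=c(x',1)$, put
\[
\tau(y,t)=c(x,1-t)\ \text{ for } t\le0,\qquad \tau(y,t)=c(x',t)\ \text{ for } t\ge1.
\]
By invariance of domain, the extended tubes are open embeddings of $\R^{n-1}\times\R$, and they are disjoint. Let $O$ be the union of their images and $c(X\times(1,\infty))$. In each extended tube translate the last coordinate with velocity $1$. In $c(X\times(1,\infty))$ translate the collar coordinate with velocity $\sigma$. The two rules agree where both apply, so they define a local flow on $O$, which is smooth in the smooth case. Its trajectories are the lines $\tau(\{y\}\times\R)$ and those half-lines $c(\{x\}\times(1,\infty))$ which meet no extended tube.

Apply Lemma~\ref{slow}. The resulting flow is stationary on $K$. In $N_2\setminus K$ it moves points along collar lines, towards $K$ where $\sigma=1$ and away from $K$ where $\sigma=-1$. Hence $N_2$ is a block with $N_2=N_2^+\cup N_2^-$ and $\Inv N_2=K$. Two components of $N_2\setminus K$ meet a common trajectory exactly when they are joined by a tube. So the partition of the flow is the given one.
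\end{proof}

The admissible partitions have any number of classes from $b$ to $e$. Together with Lemma~\ref{tame}, this gives the optimal form of \cite[Theorem~3.7]{Bar} for a fixed pair $(M,K)$.

\begin{corollary}\label{optpair}
Let $K$ be an isolated non-saddle continuum of a flow on a connected $n$-manifold $M$, $n\ge2$. Assume that $n\ne4$ or that the flow is smooth. Then the complexities of the flows having $K$ as an isolated non-saddle set are exactly $0,1,\dots,\nu(M,K)$.
\end{corollary}

We do not know whether this holds for non-smooth flows on $4$-manifolds. The missing ingredient is (T3) for $n=4$. The results that follow have no such exception.

We next let $K$ vary. For compact smooth manifolds the following lemma is well known \cite{Jac,Cor,MM}.

\begin{lemma}\label{hyper}
Let $M$ be a connected manifold or a compact connected polyhedron, and let $r\le\cut(M)$ be an integer. There are continua $\Sigma_1,\dots,\Sigma_r$ and an open embedding of $\bigsqcup\Sigma_j\times\R$ in $M$ such that the complement of $\bigsqcup\Sigma_j\times(-1,1)$ is connected. If $M$ is a manifold, the $\Sigma_j$ are closed manifolds, and everything can be taken smooth if $M$ is smooth.
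\end{lemma}

\begin{proof}
Take $f:M\to B_r$ as in the definition of $\cut(M)$, and choose a point other than the base point in each circle. By (T1), or by simplicial approximation, we may assume that small open intervals about these points have as preimage a product $\Sigma\times\R$ on which $f$ is, componentwise, the projection. Here $\Sigma$ is compact and has finitely many components.

Collapse each component of $M\setminus(\Sigma\times(-1,1))$ to a vertex, and project each component of $\Sigma\times(-1,1)$ to an edge. This maps $M$ onto a finite connected graph $\Gamma$. Compose $f$ with a self-map of $B_r$, homotopic to the identity, which collapses the complement of the subintervals corresponding to $(-1,1)$. The composite factors through $\Gamma$. Hence $\pi_1(\Gamma)$ surjects onto a free group of rank $r$, and at least $r$ edges lie outside a maximal tree. We keep the components of $\Sigma$ corresponding to $r$ such edges.
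\end{proof}

\begin{theorem}\label{main}
Let $M$ be a connected $n$-manifold, $n\ge2$, and let $k_1,\dots,k_m$ be non-negative integers, $m\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some flow on $M$ has an isolated non-saddle continuum $K$ such that $\I(K)\setminus K$ has exactly $m$ components, with local complexities $k_1,\dots,k_m$.
\item[(ii)] $k_1+\dots+k_m\le\cut(M)$.
\end{enumerate}
If $M$ is smooth, the flow can be taken smooth. In particular, the largest complexity on a closed manifold $M$ is $\corank\pi_1(M)$.
\end{theorem}

\begin{proof}
Theorem~\ref{bound} shows that (i) implies (ii). Assume (ii), put $r=\sum k_l$, and take the slabs $\Sigma_j\times[-1,1]$, $1\le j\le r$, given by Lemma~\ref{hyper}. Divide their indices into sets $J_1,\dots,J_m$ with $|J_l|=k_l$. For each $l$ with $k_l=0$ choose a round closed ball $D_l$ in a chart, so that the balls and slabs are pairwise disjoint. Removing their interiors leaves a connected manifold $M'$ with compact boundary.

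If $M$ is compact, put $V=M'$. Otherwise choose a continuum $L\subset M'$ containing $\partial M'$, and a proper function $u:M\to[0,\infty)$ vanishing near $L$, the slabs and the balls. Make $u$ transverse to $1$ by (T1), and let $V$ be the component of $M'\cap u^{-1}[0,1]$ containing $L$. In both cases $V$ is a compact connected manifold with boundary. Its boundary consists of the faces $\Sigma_j\times\{\pm1\}$, the spheres $\partial D_l$ and finitely many other components, which we call outer.

Define a forest $T$ on these boundary components. For each $l$, join the upper faces $\Sigma_j\times\{1\}$, $j\in J_l$, in a path. Join every outer component to one fixed upper face with $j\in J_1$, or to $\partial D_1$ if $k_1=0$. Take the tubes given by Lemma~\ref{tubes} and set
\[
K=V\setminus\bigcup_\tau\tau\bigl(\{|y|<1\}\times[0,1]\bigr),\qquad W=M\setminus\mathring K.
\]
The tube coordinates, together with an exterior collar of $\partial V$, show that $K$ and $W$ are manifolds with a common boundary. In the smooth case we round the corners.

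Remove the tubes one at a time. Since $T$ is a forest, each removal merges two different boundary components into one. The new component contains the whole lateral boundary of the tube, so the manifold stays connected. Thus $K$ is a continuum, and $\partial K$ has one component for each tree of $T$. These components fall into $m$ groups. The $l$-th group consists of the $k_l$ lower faces $\Sigma_j\times\{-1\}$, $j\in J_l$, and one further component, coming from the upper faces or from $\partial D_l$. Each group lies in one component of $W$, since the slabs with $j\in J_l$ are joined by tubes.

A collar of $\partial W$ in $W$ shows that $K$ is tamely collared, and smoothly collared in the smooth case. Its ends correspond to the components of $\partial K$. Theorem~\ref{pair}, applied to the partition into the $m$ groups, gives (i).
\end{proof}

\begin{corollary}
Among closed connected manifolds of dimension at least two, the largest complexity is
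\begin{enumerate}
\item[(i)] $g$ on the orientable surface of genus $g$, and $\lfloor h/2\rfloor$ on the connected sum of $h$ projective planes;
\item[(ii)] at most $1$ if the fundamental group has no free subgroup of rank two;
\item[(iii)] on a product, the larger of the values on the two factors;
\item[(iv)] equal to $1$ on certain hyperbolic $3$-manifolds with any prescribed positive first Betti number.
\end{enumerate}
\end{corollary}

\begin{proof}
These are the values of the corank. See \cite{Gel} for (i) and (iii), and \cite{Har} for (iv). Part (ii) holds because an epimorphism onto a free group splits.
\end{proof}

\begin{example}
The Heisenberg $3$-manifold and $(S^1\times S^2)\#(S^1\times S^2)$ have isomorphic cohomology rings. Indeed, both have $H^1\cong H^2\cong\Z^2$, and all products of classes of degree one vanish. Their fundamental groups are nilpotent and free of rank two respectively, so their largest complexities are $1$ and $2$. Thus no bound depending only on the cohomology ring is sharp on all manifolds.
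\end{example}

\begin{remark}
The corank is also attained on every compact connected polyhedron for which it is a positive number $r$. Let $K$ be the complement of the $r$ open slabs of Lemma~\ref{hyper}, and apply Lemma~\ref{slow} to the translation across them. This gives $r$ components, each of local complexity one.

It is not attained on every compact ANR. Attach a null sequence of arcs to a circle at a countable dense set of points. Every flow fixes the branch points, and hence the whole circle. So an isolated invariant continuum either contains the circle or misses it. In both cases $\mathcal Z(M,K;G)=0$, although the corank is $1$.
\end{remark}

The flows above have many stationary points. We finish the section by showing that this degeneracy is not needed.

\begin{theorem}\label{MS}
Let $M$ be a closed connected smooth manifold of dimension at least two, and let $k_1,\dots,k_m$ be non-negative integers, $m\ge1$, with $\sum k_l\le\corank\pi_1(M)$. There is a Morse--Smale gradient field $Z_0$ such that every vector field sufficiently $C^1$-close to $Z_0$ has an isolated non-saddle continuum $K$ with local complexities $k_1,\dots,k_m$. Moreover, $M\setminus\I(K)$ consists of exactly $\sum|k_l-1|$ hyperbolic fixed points.
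\end{theorem}

\begin{proof}
Take the decomposition $M=N\cup W$ constructed in the proof of Theorem~\ref{main}, where $N$ now denotes the set called $K$ there. There are no outer components, so $W$ has $m$ components $W_l$. Each is either a ball or the union of $k_l$ slabs and $k_l-1$ one-handles attached to their upper faces. Hence there is a Morse function $g:W\to[-1,1]$ which equals $-1$ on the lower faces and $1$ on the rest of $\partial W$, and which has exactly $|k_l-1|$ critical points in $W_l$, all at level $0$. Extend $g$ to a Morse function on $M$, and choose a metric for which $Z_0=\nabla g$ is Morse--Smale \cite{Sma}. Fix a regular value $a\in(-1,1)$ of $g$.

If $Z$ is close to $Z_0$, then $Zg>0$ on $\partial N\cup g^{-1}(a)$. So $N$ is a connected block, with $g=1$ on $N^i$ and $g=-1$ on $N^o$, and the set $\{g\ge a\}$ is positively invariant. Therefore no trajectory goes from $N^i$ to $N^o$, and $N=N^+\cup N^-$. By Lemma~\ref{block}, $K=\Inv N$ is an isolated non-saddle continuum, and $\I(K)$ is the union of the trajectories that meet $N$. Thus $M\setminus\I(K)=\Inv W$.

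For $Z_0$, the set $\Inv W$ consists of the critical points in $W$, since they lie on one level. They are hyperbolic and $W$ is an isolating neighborhood. So for $Z$ close to $Z_0$, the set $\Inv W$ consists of their continuations. Removing finitely many points does not disconnect a manifold of dimension at least two. Hence the components of $\I(K)\setminus K$ correspond to those of $M\setminus K$, that is, to the $W_l$. Finally, $W_l$ has $k_l+1$ boundary components.
\end{proof}

\section{Robustness of non-saddle sets and \v Cech cohomology}\label{sec:rob}

Let $(\varphi_\lambda)_{\lambda\in[0,1]}$ be a family of flows on a connected manifold $M$, jointly continuous in $(x,t,\lambda)$. Let $K_0$ be an isolated non-saddle continuum of $\varphi_0$. An isolating neighborhood of $K_0$ remains isolating for small $\lambda$, and its maximal invariant set $K_\lambda$ is the \emph{continuation} of $K_0$. Any two isolating neighborhoods give the same $K_\lambda$ for small $\lambda$ \cite[Lemmas~6.1 and~6.2]{Sal}. We allow $K_\lambda$ to be empty.

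Fix a dynamical collar of $K_0$, with its sets $N_t$ and $U$, and its sign $\sigma$. Write $U\setminus K_0=E^+\sqcup E^-$ according to the value of $\sigma$. Without differentiability, a block for $\varphi_0$ need not be a block for $\varphi_\lambda$. We correct this by averaging along trajectories, as in the classical construction of local sections.

\begin{lemma}\label{average}
For small $\lambda$, the set $K_\lambda$ has a connected isolating block $P$ with the shape of $K_0$ such that $K_0\subset P\subset U$, $P^i\subset E^+$ and $P^o\subset E^-$.
\end{lemma}

\begin{proof}
Let $h:U\setminus K_0\to(0,\infty)$ be the collar coordinate, and put $A=h^{-1}[2,12]$. For small $\lambda$, both $N_2$ and $N_{12}$ isolate $K_\lambda$. Moreover, for $x\in A$ and $|t|\le1$, the point $\varphi_\lambda(x,t)$ lies in $U\setminus K_0$ and
\[
|h(\varphi_\lambda(x,t))-h(x)-\sigma(x)t|<\tfrac12 .
\]
Define $h_\lambda(x)=\frac12\int_{-1}^1h(\varphi_\lambda(x,t))\,dt$ for $x\in A$. Then $|h_\lambda-h|<\frac12$. The derivative of $h_\lambda$ along $\varphi_\lambda$ is
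\[
\tfrac12\bigl(h(\varphi_\lambda(x,1))-h(\varphi_\lambda(x,-1))\bigr),
\]
which differs from $\sigma(x)$ by less than $\frac12$.

For $a\in[3,11]$ put $P_a=N_{12}\cup\{x\in A: h_\lambda(x)\ge a\}$. This is a compact set with $N_{a+1/2}\subset P_a\subset N_{a-1/2}$. Its boundary is the level set $h_\lambda^{-1}(a)$, which lies in the interior of $A$. The flow $\varphi_\lambda$ crosses this level inwards in $E^+$ and outwards in $E^-$. So $P_a$ is a block for $K_\lambda$. If $a<a'$, flowing in the direction $\sigma$ up to the level $a'$ is a strong deformation retraction of $P_a$ onto $P_{a'}$.

In the chain $P_9\subset N_7\subset P_5\subset N_3$, the composite of any two consecutive inclusions is thus a homotopy equivalence. Hence $N_7\hookrightarrow P_5$ has a left and a right homotopy inverse, and $P=P_5$ has the required properties.
\end{proof}

\begin{theorem}\label{robust}
Let $M$ be a connected $n$-manifold, and let $\varphi_\lambda$ and $K_\lambda$ be as above. There is $\lambda_0>0$ such that for every $\lambda\le\lambda_0$
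\begin{equation}\label{ineq}
\rank\check H^{n-1}(K_\lambda;\Z_2)\le\rank\check H^{n-1}(K_0;\Z_2),
\end{equation}
and the following are equivalent.
\begin{enumerate}
\item[(i)] $K_\lambda$ is non-empty and non-saddle.
\item[(ii)] $K_\lambda$ has the shape of $K_0$.
\item[(iii)] $\check H^*(K_\lambda;G)\cong\check H^*(K_0;G)$ as graded groups, for $G=\Z$ or for $G=\Z_2$.
\item[(iv)] Equality holds in \eqref{ineq}.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $P$ as in Lemma~\ref{average}. Lemma~\ref{block} shows that (i) implies (ii). Shape invariance gives (iii) from (ii), and the universal coefficient theorem gives (iv) from (iii).

We now use $\Z_2$ coefficients, and consider the exact sequence of the triple $(U,U\setminus K_\lambda,U\setminus P)$:
\begin{multline*}
H_1(U\setminus K_\lambda,U\setminus P)\longrightarrow H_1(U,U\setminus P)\xrightarrow{\ \kappa\ }H_1(U,U\setminus K_\lambda)\\
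\longrightarrow H_0(U\setminus K_\lambda,U\setminus P).
\end{multline*}
Every point of $P\setminus K_\lambda$ leaves $P$ in positive or negative time, along a path in $U\setminus K_\lambda$. So the last group vanishes and $\kappa$ is onto. By Alexander duality, the source of $\kappa$ is isomorphic to $\check H^{n-1}(P)\cong\check H^{n-1}(K_0)$. This has finite rank, since $K_0$ has the shape of the compact ANR $N_1$. The target of $\kappa$ is isomorphic to $\check H^{n-1}(K_\lambda)$. This proves \eqref{ineq}, and shows that (iv) holds only if $\kappa$ is injective.

Suppose that (i) fails. By Lemma~\ref{block}, some trajectory of $\varphi_\lambda$ crosses $P$ from $P^i$ to $P^o$. Prolonging this segment slightly, we obtain a path in $U\setminus K_\lambda$ from $E^+\setminus P$ to $E^-\setminus P$. Since $U\setminus P\subset E^+\sqcup E^-$, its endpoints lie in different components of $U\setminus P$. So its class in $H_1(U,U\setminus P)$ has non-zero boundary, and is non-zero. This class lies in $\ker\kappa$, because the path avoids $K_\lambda$. Hence (iv) fails.
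\end{proof}

\begin{remark}
Rational coefficients do not suffice, and $M$ cannot be allowed to have boundary. Let $Y$ be $\mathbb{RP}^2$ or $[0,1]$, and let $d:Y\to[0,\infty)$ be a smooth function vanishing at a single point $p$. On $Y\times\R$ consider the equations
\[
\dot y=0,\qquad \dot z=\tanh\bigl(z^2+\lambda d(y)\bigr).
\]
The set $K_0=Y\times\{0\}$ is isolated and non-saddle, while for $\lambda>0$ its continuation $K_\lambda=\{(p,0)\}$ is saddle. The two sets have the same rational cohomology if $Y=\mathbb{RP}^2$, and the same shape if $Y=[0,1]$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bar2} H. Barge, \emph{Regular blocks and Conley index of isolated invariant continua in surfaces}, Nonlinear Anal. 146 (2016), 100--119.

\bibitem{Bar} H. Barge, \emph{\v Cech cohomology, homoclinic trajectories and robustness of non-saddle sets}, Discrete Contin. Dyn. Syst. 41 (2021); arXiv:2001.06502.

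\bibitem{BSS} H. Barge, J.~J. S\'anchez-Gabites and J.~M.~R. Sanjurjo, \emph{Topology and dynamics of a flow that has a non-saddle set or a $W$-set}, arXiv:2411.03778.

\bibitem{BS} H. Barge and J.~M.~R. Sanjurjo, \emph{Dissonant points and the region of influence of non-saddle sets}, J. Differential Equations 268 (2020); arXiv:1803.02273.

\bibitem{Beck} A. Beck, \emph{On invariant sets}, Ann. of Math. 67 (1958), 99--103.

\bibitem{Bro} M. Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. 75 (1962), 331--341.

\bibitem{BG} M. Brown and H. Gluck, \emph{Stable structures on manifolds I}, Ann. of Math. 79 (1964), 1--17.

\bibitem{CE} C. Conley and R. Easton, \emph{Isolated invariant sets and isolating blocks}, Trans. Amer. Math. Soc. 158 (1971), 35--61.

\bibitem{Cor} O. Cornea, \emph{The genus and the fundamental group of high dimensional manifolds}, Stud. Cerc. Mat. 41 (1989), 169--178.

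\bibitem{FNOP} S. Friedl, M. Nagel, P. Orson and M. Powell, \emph{A survey of the foundations of four-manifold theory in the topological category}, arXiv:1910.07372.

\bibitem{Gel} I. Gelbukh, \emph{The co-rank of the fundamental group: the direct product, the first Betti number, and the topology of foliations}, arXiv:1506.06300.

\bibitem{GMRS} A. Giraldo, M.~A. Mor\'on, F.~R. Ruiz del Portal and J.~M.~R. Sanjurjo, \emph{Some duality properties of non-saddle sets}, Topology Appl. 113 (2001), 51--59.

\bibitem{GS} A. Giraldo and J.~M.~R. Sanjurjo, \emph{Topological robustness of non-saddle sets}, Topology Appl. 156 (2009), 1929--1936.

\bibitem{Har} S.~L. Harvey, \emph{On the cut number of a 3-manifold}, Geom. Topol. 6 (2002), 409--424.

\bibitem{Jac} W. Jaco, \emph{Geometric realizations for free quotients}, J. Austral. Math. Soc. 14 (1972), 411--418.

\bibitem{Kir} R.~C. Kirby, \emph{Stable homeomorphisms and the annulus conjecture}, Ann. of Math. 89 (1969), 575--582.

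\bibitem{MM} W. Marzantowicz and \L.~P. Michalak, \emph{Relations between Reeb graphs, systems of hypersurfaces and epimorphisms onto free groups}, arXiv:2002.02388.

\bibitem{Q1} F. Quinn, \emph{Ends of maps. I}, Ann. of Math. 110 (1979), 275--331.

\bibitem{Q3} F. Quinn, \emph{Ends of maps. III: Dimensions 4 and 5}, J. Differential Geom. 17 (1982), 503--521.

\bibitem{Sal} D. Salamon, \emph{Connected simple systems and the Conley index of isolated invariant sets}, Trans. Amer. Math. Soc. 291 (1985), 1--41.

\bibitem{SG} J.~J. S\'anchez-Gabites, \emph{Unstable attractors in manifolds}, Trans. Amer. Math. Soc. 362 (2010), 3563--3589.

\bibitem{Sie} L.~C. Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology 11 (1972), 271--294.

\bibitem{Sma} S. Smale, \emph{On gradient dynamical systems}, Ann. of Math. 74 (1961), 199--206.

\bibitem{Span} E.~H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

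\bibitem{Wil} R.~L. Wilder, \emph{Topology of Manifolds}, Amer. Math. Soc. Colloq. Publ. 32, 1949.

\end{thebibliography}

\end{document}
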